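\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{exa}[equation]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\sX}{\mathsf X}
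\newcommand{\sY}{\mathsf Y}
\newcommand{\sM}{\mathsf M}
\newcommand{\sW}{\mathsf W}
\newcommand{\mm}{\mathbf m}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\sg}{\sigma}
\newcommand{\Lam}{\Lambda}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Kostant forms for the cores of extended affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the integral structure of the core of a tame extended affine Lie algebra, of any type and nullity, to its enveloping algebra. Given root vectors with integral structure constants, their divided powers generate a $\Z$-form exactly when a rationality condition on the center holds. This form has a Poincar\'e--Birkhoff--Witt basis, and it meets the core in the Chevalley lattice up to central elements. As an application, we obtain hyperalgebras of extended affine Lie type over arbitrary fields.
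\end{abstract}
\maketitle

\section{Introduction}

Extended affine Lie algebras (EALAs) are the higher nullity relatives of finite dimensional simple and affine Lie algebras. They go back to Saito \cite{Sai85} and to H\o egh-Krohn and Torr\'esani \cite{HT90}, and their foundations are laid in \cite{AABGP97}. In nullity $0$ and $1$ the modular theory rests on two constructions. The first is Chevalley's lattice in the Lie algebra. The second is the subring of the enveloping algebra generated by divided powers of root vectors. By theorems of Kostant \cite{Ko66}, Garland \cite{Ga78} and Mitzman \cite{Mi85} (see also \cite{DP20}), this subring is a $\Z$-form with a Poincar\'e--Birkhoff--Witt (PBW) basis whose linear part is the Chevalley lattice.

Azam, Farahmand Parsa and Izadi Farhadi \cite{AFI22} took up the first construction for the cores of reduced tame EALAs of rank at least $2$ with a Chevalley automorphism. Later papers study the existence of such automorphisms \cite{AI23,AI25}, type $A_1$ in nullity $2$ \cite{Az25a}, and lattices in the whole algebra \cite{Az25b}. These results concern the Lie algebra. For the second construction, the closest results we know are those of Chamberlin on map algebras \cite{Ch13} and of Bianchi and Chamberlin on multiloop algebras twisted by one diagram automorphism \cite{BC25}. Those algebras are not centrally extended, and their isotropic root spaces commute. Neither property holds for a general core.

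Here we carry out the second construction for cores of all types. Let $\fg$ be a tame EALA with core $K$, and let $k\subseteq\CC$ be a principal ideal domain. Let $\{x_\al\}$ be a system of non-isotropic root vectors which is \emph{integral over $k$}, in the sense that its structure constants lie in $k$ (Definition \ref{system}). In rank at least $2$, every Chevalley system is integral over $\Z$. We write $K^k$ for the span of the elements $(\ad x_\al)^nx_\be/n!$; in the setting of \cite{AFI22}, $K^\Z$ is the Lie ring $\fg_c^\Z$ of that paper. Let $U^k\subseteq U(K)$ be the $k$-algebra generated by all $x_\al^n/n!$, and put $P=U^k\cap K$. Consider the conditions
\begin{itemize}
\item[(R1)] the map $\CC\otimes_kK^k\to K$ is injective;
\item[(R2)] the $\Z$-span of the coroots has rank equal to the dimension of their $\CC$-span.
\end{itemize}
Both hold automatically modulo the center $Z(K)$. Condition (R1) is necessary for $U^k$ to be a form of $U(K)$, and for $k=\Z$ it includes (R2).

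\begin{main}
Assume \textup{(R1)} and \textup{(R2)}.
\begin{itemize}
\item[(a)] $U^k$ is a $k$-form of the Hopf algebra $U(K)$, and $P$ is a free graded $k$-form of $K$. Each homogeneous element of $P$ has a sequence of divided powers in $U^k$. The ordered monomials in divided powers of a homogeneous basis of $P$ form a basis of $U^k$.
\item[(b)] $P$ and $K^k$ agree in degree $0$ and in non-isotropic degrees. If $\de$ is a primitive isotropic element of the root lattice, then $nP_{n\de}\subseteq K^k$ for $n\geq1$.
\item[(c)] If $k=\Z$, or if $K/Z(K)$ is finitely generated over its centroid, then $P=K^k+(P\cap Z(K))$.
\end{itemize}
\end{main}

If $\fg$ is the sum of its core and its Cartan subalgebra, this gives Kostant's theorem for $U(\fg)$, with an explicit basis (Corollary \ref{whole}). The statement is sharp in several respects. The factor $n$ in (b) can be needed, so the central term in (c) cannot be omitted. Part (c) can fail when neither of its hypotheses holds. Finally, (R1) does not follow from the existence of a Chevalley automorphism, so it also has to be assumed in \cite[\S5]{AFI22}.

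In place of straightening identities, we factor $U^k$ as an ordered product over the rays of the root lattice. The factor attached to an isotropic ray is generated by Garland's series, and we study it through its graded dual. Several ideas are borrowed. Rank $2$ subalgebras and reflectable sets are used as in \cite{AFI22}. Ordering by rays is familiar from wall-crossing \cite{KS06}. The use of the graded dual and of general divided power sequences comes from the work of Mathieu and Rousseau on Kac--Moody algebras \cite{Ma89,Ro16}. The proof of (c) uses a coflasque resolution in the sense of \cite{CS77}. Parts (a) and (b) do not use the classification of Lie tori.

Section \ref{s2} fixes notation, and Section \ref{s3} collects the local facts about integral systems. The factorization is proved in Section \ref{s4}, parts (a) and (b) in Section \ref{s5}, and part (c) in Section \ref{s6}. Section \ref{s7} contains applications and the examples announced above.

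We point out two limits of the paper. In rank $1$, or without a Chevalley automorphism, we take the integral system as given and do not determine the rings over which one exists. Also, the analogue of (a) for the whole algebra $\fg$ is false in general (Example \ref{toroidal}(iii)), and we do not classify the EALAs for which it holds.

\section{Extended affine Lie algebras}\label{s2}

Throughout, $(\fg,(\cdot,\cdot),\fh)$ is a complex EALA in the sense of \cite[\S2]{AFI22}, with root system $R=R^0\uplus R^\times$. Type $BC$ is allowed. The core $K$ is generated by the $\fg_\al$, $\al\in R^\times$. We assume that $\fg$ is tame, that is, $K^\perp=Z(K)$, and we put $L=K/Z(K)$. The following facts are in \cite[Chapters I, II]{AABGP97}.

After scaling, the form is positive semidefinite on $\cV=\operatorname{span}_\R R$, with radical $\cV^0$. The image $\bar R$ of $R$ in $\cV/\cV^0$ is an irreducible finite root system, whose rank is the \emph{rank} of $\fg$. The group $Q=\langle R\rangle$ is a lattice in $\cV$, and it grades $K$, $L$ and their enveloping algebras. We put $\Lam=Q\cap\cV^0$. The description of $R$ by semilattices gives
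\begin{equation}\label{period}
R^\times+12\Lam=R^\times .
\end{equation}
For $\al\in R^\times$ we have $R\cap\R\al=\{0,\pm\al\}$, and $\fg_\al$ is one dimensional and acts locally nilpotently. If $t_\ga\in\fh$ represents $\ga$ through the form, the coroot of $\al$ is $h_\al=2t_\al/(\al,\al)$.

A \emph{system} is a family $x_\al\in\fg_\al$, $\al\in R^\times$, with $[x_\al,x_{-\al}]=h_\al$. We put $x_\ga=0$ for $\ga\notin R$. The automorphism
$$n_\al=\exp(\ad x_\al)\exp(-\ad x_{-\al})\exp(\ad x_\al)$$
maps $\fg_\be$ to $\fg_{w_\al\be}$ and $h_\be$ to $h_{w_\al\be}$, and $n_\al^2$ acts on each root space by a sign. A \emph{Chevalley system} is a system with $\tau(x_\al)=-x_{-\al}$ for all $\al$, where $\tau$ is a \emph{Chevalley automorphism}, that is, an automorphism of finite order with $\tau|_\fh=-1$.

We fix a principal ideal domain $k\subseteq\CC$. A $k$-submodule $M$ of a complex vector space $V$ is a \emph{$k$-form} if $\CC\otimes_kM\to V$ is bijective. We write $a^{(n)}=a^n/n!$.

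\begin{DEF}\label{system}
Given a system, let $K^k$ be the $k$-span of all $(\ad x_\al)^{(n)}x_\be$, and let $U^k$ be the $k$-subalgebra of $U(K)$ generated by all $x_\al^{(n)}$, where $\al,\be\in R^\times$ and $n\geq0$. The system is \emph{integral over $k$} if
\begin{itemize}
\item[(I1)] $n_\al(x_\be)\in kx_{w_\al\be}$ for $\al,\be\in R^\times$;
\item[(I2)] $[K^k_\de,x_\be]\subseteq kx_{\be+\de}$ for $\de\in\Lam$ and $\be\in R^\times$.
\end{itemize}
\end{DEF}

Since $(\ad x)^{(n)}y=\sum_i(-1)^{n-i}x^{(i)}yx^{(n-i)}$, the module $P=U^k\cap K$ is stable under $\ad U^k$ and contains $K^k$. Hence (I1) and (I2) are forced if we want $U^k\cap\fg_\al=kx_\al$ for all $\al\in R^\times$.

\section{Preliminary results on integral systems}\label{s3}

A \emph{plane} is a two dimensional subspace $\Pi$ of $\cV$ spanned by non-isotropic roots. Put $R_\Pi=R^\times\cap\Pi$. If $\Pi\cap\cV^0=0$, then $R_\Pi$ is a reduced finite root system, and we choose a base $a_0,a_1$.

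Otherwise we call $\Pi$ \emph{affine}. The elements of $R_\Pi$ are then affine functions on a line. Their zeros form a discrete set, and their reflections generate an infinite dihedral group. Let $a_0,a_1\in R_\Pi$ vanish at two consecutive zeros and be positive between them. Their Cartan integers are negative with product $4$, so the Cartan matrix has type $A_1^{(1)}$ or $A_2^{(2)}$. In the second case we take $a_1$ short. By \eqref{period}, any $\al\in R^\times$ and $0\neq\de\in\Lam$ span an affine plane.

For every plane, each element of $R_\Pi$ is conjugate to $a_0$ or $a_1$ under $\langle w_{a_0},w_{a_1}\rangle$, and $a_0-a_1\notin R$. So the $x_{\pm a_i}$ satisfy the Serre relations. They define a homomorphism $\varphi_\Pi$ from the corresponding derived Kac--Moody algebra to $K$, and the real roots of that algebra are identified with $R_\Pi$.

For an affine plane, this algebra is a central extension, by a line of degree $0$, of a loop algebra $\fl$ \cite[Chapters 7, 8]{Ka90}. We identify the two in nonzero degrees. In type $A_1^{(1)}$, $\fl$ has the basis
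$$X_n^+=z^nE_{12},\quad X_n^-=z^nE_{21},\quad H_n=z^n(E_{11}-E_{22})\qquad(n\in\Z),$$
and $x_{\pm a_1},x_{\pm a_0}$ correspond to $X_0^\pm,X_{\pm1}^\mp$. We put $\cO=M_2(\Z[z^{\pm1}])$. In type $A_2^{(2)}$, $\fl$ has the basis
\begin{gather*}
X_n^+=\sqrt2z^n(E_{12}+(-1)^nE_{23}),\qquad X_n^-=\sqrt2z^n(E_{21}+(-1)^nE_{32}),\\
H_n=z^n\big(E_{11}-E_{22}+(-1)^n(E_{22}-E_{33})\big)\qquad(n\in\Z),\\
Y_n^+=z^nE_{13},\qquad Y_n^-=z^nE_{31}\qquad(n\text{ odd}),
\end{gather*}
and $x_{\pm a_1},x_{\pm a_0}$ correspond to $X_0^\pm,Y_{\pm1}^\mp$. Here $\cO$ is the ring of $3\times3$ matrices with $(i,j)$ entry in $\Z[z^{\pm1}]$ for $i+j$ even, and in $\sqrt2\,\Z[z^{\pm1}]$ for $i+j$ odd.

In both types the displayed basis is a $\Z$-basis of $\fl\cap\cO$, and $\exp(uv)\in\cO[u]$ for $v=X_n^\pm,Y_n^\pm$. We write $\de_\Pi\in\Lam$ for the degree of $z$. By \emph{standard root vectors} we mean the $X_n^\pm,Y_n^\pm$ in the affine case. In the finite case we mean the root vectors of a Chevalley basis containing the generators.

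Let $K_\Pi^k$ be the $k$-span of the $x_\ga,h_\ga$ with $\ga\in R_\Pi$ and, if $\Pi$ is affine, of the $\varphi_\Pi(H_n)$ with $n\neq0$.

\begin{lem}\label{plane}
Assume \textup{(I1)}.
\begin{itemize}
\item[(i)] $\varphi_\Pi$ maps the standard root vector of degree $\ga$ into $k^\times x_\ga$.
\item[(ii)] $K_\Pi^k$ is stable under $(\ad x_\al)^{(n)}$ for $\al\in R_\Pi$, and is spanned by the $(\ad x_\al)^{(n)}x_\be$ with $\al,\be\in R_\Pi$. In particular $K^k_\ga=kx_\ga$ for $\ga\in R^\times$.
\item[(iii)] If $\al,\be\in R^\times$ and $\bar\al=\bar\be$, then $[x_\al,x_\be]\in4kx_{\al+\be}$.
\item[(iv)] Let $\Pi$ be spanned by $\mu\in R^\times$ and $0\ne\de\in\Lam$. If $y\in K_\de$ and $[x_{\pm\mu},y]\in kx_{\pm\mu+\de}$, then $n_\mu y-y$ and all $(\ad x_{\pm\mu})^{(n)}y$, $n\geq1$, lie in $K_\Pi^k$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The constants in (I1) are units, since $n_\al^2$ acts by signs. Up to sign, the standard root vectors are the images of the generators under products of the $n_{a_i}$. In the affine case this holds because the $n_{a_i}$ act on $\fl$ as conjugations by units of $\cO$.

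(ii) The finite case is Chevalley's theorem \cite[\S25]{Hu72}. In the affine case, divided powers of standard root vectors preserve $\fl\cap\cO$. A positive divided power of $\ad x_\al$ reaches degree $0$ only in $[x_\al,x_{-\al}]=h_\al$. This gives stability. Moreover, $H_n=[X_0^+,X_n^-]$ in type $A_1^{(1)}$. In type $A_2^{(2)}$ we have $H_n=[Y_1^+,Y_{n-1}^-]$ for even $n$ and $H_n=(\ad X_0^+)^{(2)}Y_n^-$ for odd $n$.

(iii) In the models, the only nonzero brackets of this kind are $[X_i^\pm,X_j^\pm]\in4\Z Y_{i+j}^\pm$.

(iv) By (iii), $(\ad x_{\pm\mu})^{(2)}y\in2kx_{\pm2\mu+\de}$. Higher powers vanish, since $3\bar\mu\notin\bar R$. The claim on $n_\mu$ now follows from (ii).
\end{proof}

The next result places the setting of \cite{AFI22} inside ours. For reduced types it is essentially contained in \cite[\S\S4, 5]{AFI22}, and its first step also appears in \cite{Az25b}.

\begin{pro}\label{chev}
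If $\fg$ has rank at least $2$, every Chevalley system is integral over $\Z$.
\end{pro}

\begin{proof}
The automorphism $\tau$ commutes with $n_\al$, by the usual identity in $\mathrm{SL}_2$. So $n_\al x_\be=ax_{w_\al\be}$ implies $n_\al x_{-\be}=ax_{-w_\al\be}$. Taking brackets gives $a^2=1$, which proves (I1).

Let $y=(\ad x_\al)^{(n)}x_\be$ have degree $\de\in\Lam$, and let $\ga\in R^\times$. We must show that $[y,x_\ga]\in\Z x_{\ga+\de}$, and may assume $\de\neq0$. Suppose first that $\bar\ga\notin\R\bar\al$. We have
$$[y,x_\ga]=\sum_i\pm(\ad x_\al)^{(i)}(\ad x_\be)(\ad x_\al)^{(n-i)}x_\ga .$$
All intermediate degrees are non-isotropic, so Lemma \ref{plane}(ii) applies.

If $\bar\ga\in\R\bar\al$, choose $\mu\in R^\times$ with $\bar\mu$ neither orthogonal nor proportional to $\bar\al$. By the first case and Lemma \ref{plane}(iv), $n_\mu y=y+y'$ with $y'\in K_\Pi^\Z$, where $\Pi$ is spanned by $\mu$ and $\de$. The image of $w_\mu\ga$ in $\bar R$ is proportional to neither $\bar\al$ nor $\bar\mu$. So the first case gives $[y+y',x_{w_\mu\ga}]\in\Z x_{w_\mu\ga+\de}$. Now apply $n_\mu^{-1}$.
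\end{proof}

\emph{From now on we fix a system which is integral over $k$.}

\begin{pro}\label{lattice}
$K^k$ is stable under $\ad U^k$. It is a Lie $k$-algebra which spans $K$ and has finitely generated homogeneous components. Its image $L^k$ in $L$ is a $k$-form of $L$.
\end{pro}

\begin{proof}
Stability follows from (I2) and Lemma \ref{plane}(ii), (iv). Since $K^k\subseteq U^k$, it implies that $K^k$ is a Lie algebra, and hence spans $K$.

The component of degree $0$ is finitely generated, because $Q$ is finitely generated and there are finitely many root lengths. Let $0\neq\de\in\Lam$. For $\be\in R^\times$ put $M(\be)=K_\Pi^k\cap K_\de$, where $\Pi$ is spanned by $\be$ and $\de$. These are cyclic modules with sum $K_\de^k$. By Lemma \ref{plane},
$$M(w_\mu\be)=n_\mu M(\be)\subseteq M(\be)+M(\mu)\qquad(\mu\in R^\times).$$
It therefore suffices to find a finite set $\Sigma\subseteq R^\times$ whose images under $\langle w_\mu\mid\mu\in\Sigma\rangle$ cover $R^\times$. Let $\sg_1,\dots,\sg_\nu$ be a basis of $\Lam$. Take all $\be$ and $\be+12\sg_i$, where $\be$ runs over representatives of $R^\times$ modulo $24\Lam$. This works because $w_\be w_{\be+12\sg_i}$ translates $\be+\Lam$ by $-24\sg_i$.

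Finally, let $\de\in\Lam$. Send $y\in L_\de$ to the family of coefficients of the $[y,x_\ga]$, $\ga\in R^\times$. This embeds $L_\de$ in $\CC^{R^\times}$ and maps $L_\de^k$ into $k^{R^\times}$. Vectors of $k^{R^\times}$ which are independent over $k$ are independent over $\CC$.
\end{proof}

\section{Garland series and factorization along rays}\label{s4}

A \emph{curve} is a series $c(u)=\sum_{n\geq0}c^{[n]}u^n\in U(K)[[u]]$ with $c^{[0]}=1$ and $\Delta c(u)=c(u)\otimes c(u)$. Equivalently, $\log c(u)\in uK[[u]]$. We call $c^{[1]}$ its \emph{tangent}, and the $c^{[n]}$ a \emph{sequence of divided powers} of $c^{[1]}$. The curve has \emph{degree} $\ga$ if each $c^{[n]}$ has degree $n\ga$.

\begin{DEF}
The \emph{root series} are the curves $e_\al(u)=\exp(ux_\al)$. The \emph{Garland series} are the curves $(1+u)^{h_\al}$, of degree $0$, and
$$G_{\Pi,n}(u)=\exp\Big(\sum_{j\geq1}\frac{(-1)^{j-1}}{j}\varphi_\Pi(H_{nj})u^j\Big),$$
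of degree $n\de_\Pi$, where $\Pi$ is an affine plane and $n\neq0$.
\end{DEF}

Up to signs, the $G_{\Pi,n}$ are the series of \cite{Ga78,Mi85}. In the two models they are the following elements of $\cO[[u]]$:
$$\diag\Big(1+uz^n,\frac1{1+uz^n}\Big),\qquad
\diag\Big(1+uz^n,\frac{1+u(-z)^n}{1+uz^n},\frac1{1+u(-z)^n}\Big).$$

Take finitely many commuting variables, each with a \emph{degree} in $Q$. The \emph{order} of a monomial is the sum of its exponents. Let $\cG$ be the group of series $\exp(\sum_{\mm\neq1}y_\mm\mm)$ with $y_\mm\in K_{\deg\mm}$, with the topology defined by order. A \emph{factor} with monomial $\mm\neq1$ is an element $c(a\mm)$, where $a\in k$ and $c$ is a root or Garland series of degree $\deg\mm$. For a monomial ideal $I$, let $\cE(I)$ be the closed subgroup generated by the factors with monomials in $I$. We write $(g,g')=gg'g^{-1}g'^{-1}$. The variable of a curve always has the degree of that curve.

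\begin{lem}\label{ranktwo}
\textup{(i)} For $\al,\be\in R^\times$ we have $(e_\al(s),e_\be(t))\in\cE(st)$.

\textup{(ii)} Let $G$ be a Garland series. There are variables $s,t$ and $\mm\in\{st,s^2t\}$ such that the monomials of isotropic degree are the powers of $\mm$, the degree of $\mm$ is that of $G$, and $G(\mm)$ lies in the closed subgroup generated by root factors. In particular $G\in U^k[[u]]$.
\end{lem}

\begin{proof}
(i) The case $\al=\be$ is trivial. If $\al,\be$ span a finite plane, this is Chevalley's commutator formula \cite[Lemma 15]{St68}. Suppose they span an affine plane. By Lemma \ref{plane}(i) we may use standard root vectors. No monomial other than $1$ has degree $0$, so we may compute with the matrices of $\fl$.

Let $g=\exp(\sum y_\mm\mm)$, with $y_\mm\in\fl_{\deg\mm}$, lie in $\cO[[s,t]]$. The terms of lowest order in $g-1$ are those of $\log g$. Their coefficients lie in $\fl\cap\cO$, so they are integer multiples of tangents of root or Garland series. Dividing by the corresponding factors removes these terms and keeps us in $\cO[[s,t]]$. Thus $g$ is a convergent product of factors. If $g\equiv1$ modulo $st$, only monomials divisible by $st$ occur. This applies to the commutator. For $\be=-\al$ the same argument works in $\fsl_2$ and $M_2(\Z)[[s,t]]$, with the Garland series $(1+u)^{h_\al}$.

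(ii) Let $G=G_{\Pi,n}$. In type $A_1^{(1)}$ put $(v,v')=(X_0^+,X_n^-)$ and $\mm=st$. In type $A_2^{(2)}$ put $(v,v')=(Y_1^+,Y_{n-1}^-)$ and $\mm=st$ for even $n$, and $(v,v')=(X_0^+,Y_n^-)$ and $\mm=s^2t$ for odd $n$. Then $g=\exp(sv)\exp(tv')$ has $(1,1)$ entry $1+\mm z^n$.

A factor of order $j$ is central modulo terms of order $>j$. So in the process above we may collect lower triangular factors on the left and upper triangular factors on the right. This gives $g=g^-g^0g^+$, where $g^\pm$ are convergent products of root factors and $\log g^0$ is a series in the $H_j$. Now $g^0$ is determined by its $(1,1)$ entry, which equals that of $g$. Hence $g^0=G(\mm)$. The same computation in $\fsl_2$ treats $(1+u)^{h_\al}$.
\end{proof}

\begin{pro}\label{comm}
If each of $c,c'$ is a root series or a Garland series, then $(c(u),c'(v))\in\cE(uv)$.
\end{pro}

\begin{proof}
Two root series are covered by Lemma \ref{ranktwo}. Let $G$ be a Garland series of degree $\de$, or the inverse of one. By Lemma \ref{ranktwo}(ii) and Proposition \ref{lattice},
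$$G(u)e_\be(v)G(u)^{-1}=\exp\Big(v\sum_{j\geq0}a_ju^jx_{\be+j\de}\Big),\qquad a_0=1,\ a_j\in k.$$
The $x_{\be+j\de}$ generate a Lie algebra of nilpotency class at most $2$. By Lemma \ref{plane}(iii) and the Campbell--Hausdorff formula, $(G(u),e_\be(v))$ is a convergent product of root factors. Their monomials are divisible by $uv$, and their roots have image $\bar\be$ or $2\bar\be$. This settles the mixed case.

Now let $G,G'$ be Garland series, and choose $s,t,\mm$ for $G'$ as in Lemma \ref{ranktwo}(ii). We work with the variables $u,s,t$ and the ideal $I=(us,ut)$. By the cases already proved, every root factor normalizes $\cE(I)$. Moreover, $G(u)$ commutes modulo $\cE(I)$ with every root factor in $s,t$. Hence
$$g:=(G(u),G'(\mm))\in\cE(I).$$

Fix a positive system in $\bar R$, and compute modulo terms of order $\geq M$. Let $\cE_n$ be generated by the factors with monomials in $I$ of order $\geq n$. Let $\cN_n^+$, $\cN_n^-$ and $\cT_n$ be generated by the positive root factors, negative root factors and Garland factors among these. We claim that
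$$\cE_n=\cN_n^-\cT_n\cN_n^+\qquad(n\geq1).$$
This is trivial for $n\geq M$, and we use downward induction. By the mixed case, $\cT_n$ normalizes $\cN_n^+$ and $\cN_n^-$. So $\cE_n=\cT_n\langle\cN_n^-,\cN_n^+\rangle$. The root factors generating $\cN_n^\pm$ normalize $\cE_{n+1}$ and commute modulo it. Therefore $\langle\cN_n^-,\cN_n^+\rangle\subseteq\cN_n^-\cE_{n+1}\cN_n^+$, and the claim follows.

Write $g=g^-g^0g^+$ accordingly. All coefficients of $\log g$ have isotropic degree. So the logarithm of $g^-=g(g^0g^+)^{-1}$ has no negative component, and $g^-=1$. Then $g^+=(g^0)^{-1}g$ is trivial for the same reason. Since $M$ is arbitrary, $g$ is a limit of products of Garland factors with monomials in $I$ and their inverses. These monomials have isotropic degree, so they are of the form $u^i\mm^j$ with $i,j\geq1$. Replacing $\mm$ by $v$ finishes the proof.
\end{proof}

A \emph{ray} is a set $\rho=\R_{>0}\ga$ with $\ga\in Q$; we allow $\rho=\{0\}$. Then $K_\rho=\bigoplus_{\ga\in\rho\cap Q}K_\ga$ is a subalgebra. Let $U_\rho^k\subseteq U^k\cap U(K_\rho)$ be the $k$-algebra generated by the coefficients of the root and Garland series with degree in $\rho$.

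\begin{thm}[Factorization]\label{rays}
For any total order on the rays, $U^k$ is spanned by the products $U_{\rho_1}^k\cdots U_{\rho_r}^k$ with $\rho_1<\dots<\rho_r$. Moreover $U^k\cap U(K_\rho)=U_\rho^k$.
\end{thm}

\begin{proof}
The module $U^k$ is spanned by the coefficients of the series $g=e_{\al_1}(s_1)\cdots e_{\al_r}(s_r)$. Compute modulo terms of order $\geq M$, and let $\cE_n$ now be generated by all factors of order $\geq n$. By Proposition \ref{comm} and downward induction, $\cE_n$ is normal in $\cE_1$ and $\cE_n/\cE_{n+1}$ is central in $\cE_1/\cE_{n+1}$.

By induction on $n$, $g$ is therefore congruent modulo $\cE_n$ to an ordered product $\prod_\rho g_\rho$, where $g_\rho$ lies in the group generated by the factors with degree in $\rho$. The coefficients of $g_\rho$ lie in $U_\rho^k$. Taking $n=M$ large proves the first claim.

By the PBW theorem over $\CC$, $U(K)$ is the restricted ordered tensor product of the $U(K_\rho)$. Apply the counit to all factors but one. The resulting projection fixes $U(K_\rho)$ and maps $U^k$ into $U_\rho^k$. This proves the second claim.
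\end{proof}

\section{Integral structure of the enveloping algebra}\label{s5}

We use the Hopf--Borel theorem \cite[Theorem 7.11]{MM65}. Over a perfect field, a connected, evenly graded, commutative Hopf algebra with finite dimensional components is, as an algebra, a tensor product of algebras with one homogeneous generator. If it is reduced, it is therefore a polynomial algebra.

\begin{lem}\label{hopf}
Let $\fn=\bigoplus_{n\geq1}\fn_n$ be a graded complex Lie algebra. Let $H$ be a $k$-subalgebra of $U(\fn)$ generated by the coefficients of a family of homogeneous curves. Assume that $H$ is a $k$-form with finitely generated components, and let $(b_i)$ be an ordered homogeneous basis of $H\cap\fn$. Then there are homogeneous curves $c_i\in H[[u]]$ with tangents $b_i$ such that the ordered monomials $\prod_ic_i^{[n_i]}$ form a basis of $H$.
\end{lem}

\begin{proof}
The algebra $H$ is a connected graded Hopf algebra, free over $k$. Let $A$ be its graded dual, which is commutative. Let $\mathbb F$ be an algebraically closed field which is a $k$-algebra. A product of generating curves in independent variables is group-like, so it defines an algebra homomorphism $\mathbb F\otimes A\to\mathbb F[s_1,\dots,s_r]$. The coefficients of such products span $H$, so these homomorphisms separate the elements of $\mathbb F\otimes A$. Thus $\mathbb F\otimes A$ is reduced. After doubling the grading, we see that it is a polynomial algebra.

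The number of generators in each degree is determined by the Poincar\'e series, so it is independent of $\mathbb F$. Hence each component of $A_+/A_+^2$ has constant fiber dimension over $k$, and is free. Its dual is the corresponding component of $H\cap\fn$, the module of primitive elements. Lift the basis dual to $(b_i)$ to homogeneous elements $T_i\in A$. They generate $A$, and by comparing ranks they are algebraically independent.

The homomorphism $A\to k[u]$, $T_j\mapsto\de_{ij}u$, is a homogeneous curve $c_i\in H[[u]]$ with tangent $b_i$. The ordered product $\prod_ic_i(u_i)$ sends $T_j$ to $u_j$ plus terms of order at least $2$. So in each degree, the pairing between the monomials $\prod c_i^{[n_i]}$ and the monomials $\prod T_i^{n_i}$ is unitriangular.
\end{proof}

\begin{thm}[Integral PBW theorem]\label{pbw}
If $U^k$ is a $k$-form of $U(K)$, then \textup{(R1)} holds. Conversely, assume \textup{(R1)} and \textup{(R2)}.
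\begin{itemize}
\item[(i)] $U^k$ is a $k$-form of the Hopf algebra $U(K)$, and $P$ is a graded $k$-form of $K$ whose components are free of finite rank.
\item[(ii)] Each element of $P_\ga$ is the tangent of a curve of degree $\ga$ in $U^k[[u]]$.
\item[(iii)] Let $(b_i)$ be any totally ordered homogeneous basis of $P$, and let $c_i\in U^k[[u]]$ be any curves with tangents $b_i$. Then the ordered monomials $\prod_ic_i^{[n_i]}$ form a $k$-basis of $U^k$.
\item[(iv)] $P_\ga=K_\ga^k$ for $\ga\in R^\times\cup\{0\}$. If $\de\in\Lam$ is primitive and $n\geq1$, then $nP_{n\de}\subseteq K^k$.
\end{itemize}
\end{thm}

\begin{proof}
The first assertion holds because $K^k\subseteq U^k$ and $\CC$ is flat over $k$. For the converse we examine each ray.

If $\rho$ contains $\al\in R^\times$, then $U_\rho^k$ has the basis $x_\al^{(n)}$, $n\geq0$.

Let $\rho=\{0\}$, and let $h_1,\dots,h_r$ be a basis of $\sum_\al\Z h_\al$. By (R2) it is a basis of $K_0$. Since $(1+u)^{h+h'}=(1+u)^h(1+u)^{h'}$, the algebra $U_\rho^k$ has the basis $\prod_i\binom{h_i}{n_i}$.

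Let $\rho=\R_{>0}\de$ with $\de\in\Lam$ primitive. By the formula for Garland series, an element of $U_\rho^k$ of degree $n\de$ is a combination of products of elements of $K^k\cap K_\rho$, with denominators bounded in terms of $n$. Also $U_\rho^k$ contains $K^k\cap K_\rho$. By Proposition \ref{lattice} and (R1), $U_\rho^k$ is therefore a $k$-form of $U(K_\rho)$ with finitely generated components. So Lemma \ref{hopf} applies.

By Theorem \ref{rays}, the ordered products of these bases form a $k$-basis of $U^k$ and a $\CC$-basis of $U(K)$. This gives (i), the first claim of (iv), and (iii) for one particular choice. Part (ii) follows, since $\prod_ic_i(a_iu)$ has tangent $\sum_ia_ib_i$.

For the standard filtration of $U(K)$, any monomial $\prod c_i^{[n_i]}$ has symbol $\prod b_i^{(n_i)}$ in the symmetric algebra. The particular choice shows that $\operatorname{gr}U^k$ is the $k$-span of these symbols. This span is the divided power algebra of $P$, which does not depend on the basis. So for every choice the symbols form a basis of $\operatorname{gr}U^k$, and (iii) follows.

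Finally, choose a homomorphism $\theta:Q\to\Z$ with $\theta(\de)=1$. Let $\partial$ be the derivation acting on $K_\ga$ by $\theta(\ga)$. The submodule $K^k\oplus k\partial$ of $K\rtimes\CC\partial$ is stable under all $(\ad x_\al)^{(j)}$, and hence under $\ad U^k$. For $y\in P_{n\de}$ we get $ny=[\partial,y]\in K^k$.
\end{proof}

\section{On the Lie algebra of the Kostant form}\label{s6}

The algebra $L$ is a centerless Lie torus. It is called \emph{fgc} if it is finitely generated as a module over its centroid.

\begin{thm}\label{equal}
Assume \textup{(R1)} and \textup{(R2)}. If $L$ is fgc or $k=\Z$, then $P=K^k+(P\cap Z(K))$.
\end{thm}

We use the following two structure theorems; see \cite{Ne04a} and \cite{ABFP09}.
\begin{itemize}
\item If $L$ is fgc, it is a multiloop Lie torus. Thus there are a subgroup $\Gamma$ of finite index in $\Lam$, a finite dimensional simple Lie algebra $\fs$ graded by $Q/\Gamma$, and a homomorphism $\pi:L\to\fs$ which maps each $L_\ga$ bijectively onto $\fs_{\ga+\Gamma}$.
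\item Otherwise $L\cong\fsl_{\ell+1}(A)$ with its natural grading, where $A=\bigoplus_{\lambda\in\Lam}\CC t^\lambda$ is a quantum torus, $t_it_j=q_{ij}t_jt_i$, and some $q_{ij}$ is not a root of unity.
\end{itemize}

By Theorems \ref{rays} and \ref{pbw}(iv), it suffices to fix a primitive $\de\in\Lam$, put $\rho=\R_{>0}\de$, and show that the image of $U_\rho^k$ in $U(L)$ meets $L$ inside $L^k$. In this section all elements and series are taken in $U(L)$.

Let $\bar k$ be the integral closure of $k$ in $\CC$, and let $B=\bar k[s_1,\dots,s_r]$. Let $\cM$ be the group generated by the $G(f)$, where $f\in B$ and $G$ is a Garland series with degree in $\rho$. It lies in the completion of $\CC[s_1,\dots,s_r]\otimes U(L_\rho)$ with respect to the grading of $L_\rho$. Consider the following property.
\begin{equation}\label{star}
\text{For $1\ne g\in\cM$, the lowest term of $\log g$ lies in $BL^k$.}
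\end{equation}

\begin{lem}\label{reduce}
If \eqref{star} holds for all $r$, then the image of $U_\rho^k$ meets $L$ inside $L^k$.
\end{lem}

\begin{proof}
Choose a homogeneous basis $(b_i)$ of $L^k\cap L_\rho$, ordered by increasing degree. We can write $b_i=\sum_ja_jG_j^{[1]}$, with $a_j\in k$ and Garland series $G_j$ of the same degree as $b_i$. Put $c_i(u)=\prod_jG_j(a_ju)$. Removing lowest terms one degree at a time, we see from \eqref{star} that every $g\in\cM$ is an ordered product $\prod_ic_i(f_i)$ with $f_i\in B$.

Apply this to the products $G_1(s_1)\cdots G_r(s_r)$, whose coefficients span the image of $U_\rho^k$. It follows that this image lies in the $\bar k$-span of the monomials $\prod c_i^{[n_i]}$. These form a $\CC$-basis of $U(L_\rho)$ containing the $b_i$. So an element of the image which lies in $L$ has its coordinates with respect to $(b_i)$ in $\bar k$. The coordinates also lie in the fraction field of $k$, because $L^k$ is a $k$-form of the Lie algebra $L$. Since $k$ is integrally closed, they lie in $k$.
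\end{proof}

For the fgc case we need a theorem of Endo and Miyata \cite[Theorem 1.5]{EM75}. Let $\sY$ be a lattice over a finite cyclic group, with $H^1(D,\sY)=0$ for every subgroup $D$. Then $\sY$ is a direct summand of a permutation lattice.

\begin{pro}\label{fgc}
If $L$ is fgc, then \eqref{star} holds.
\end{pro}

\begin{proof}
\emph{Step 1: finite root systems.} For $\eta\in\Lam$ put $\fa(\eta)=\sum_{n\in\Z}\pi(L_{n\eta})$. This is the identity component of the induced grading of $\fs$ by $Q/(\Gamma+\Z\eta)$. As the fixed algebra of a diagonalizable group, it is reductive in $\fs$. Its cyclic grading is given by an automorphism of finite order, whose fixed space $\pi(L_0)$ is central in $\fa(\eta)$. A finite order automorphism of a nonzero semisimple Lie algebra has a nonzero fixed vector \cite[\S8.1]{Ka90}. Hence $\fa(\eta)$ is abelian and acts semisimply on $\fs$.

Let $\Phi(\eta)$ be the set of its nonzero weights. For $\ga\in\Phi(\eta)$, choose homogeneous vectors of weights $\pm\ga$ which are not orthogonal for the Killing form. Their degrees are opposite, so their bracket lies in $\fa(\eta)$, and it is a nonzero multiple of the Killing dual of $\ga$. The standard arguments of \cite[\S8]{Hu72} show that they generate a copy of $\fsl_2$ and that $\Phi(\eta)$ is a root system, possibly non-reduced. It is irreducible because $\fs$ is simple. Let $\sX(\eta)\subseteq\fa(\eta)$ be its coroot lattice.

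This lattice is generated by the coroots of the roots which do not vanish on $\pi(L_0)$. Indeed, let $v$ be the image of some $h_\al$, and choose a base of the dual root system for which $v$ is dominant. Join a simple coroot orthogonal to $v$ to one which is not, by a path in the Dynkin diagram. The former is the difference of two sums along this path, and both sums are coroots not orthogonal to $v$.

Write $\fa,\Phi,\sX$ for the objects attached to $\eta=\de$. Let $m$ be the order of $\de$ modulo $\Gamma$, and let $\zeta$ be a primitive $m$th root of unity. Let $\sg$ act on $\pi(L_{n\de})$ by $\zeta^n$. It is induced by a character of $Q/\Gamma$, so it extends to an automorphism of $\fs$ and preserves $\sX$. We regard $\sg$ as a generator of a cyclic group $C$ of order $m$.

\emph{Step 2: planes through $\de$.} Let $\Pi\ni\de$. Then $\pi$ and $\varphi_\Pi$ induce a homomorphism $\psi:\fl\to\fs$. Replacing $z$ by $z^{-1}$ if necessary, we have $\de_\Pi=e\de$ with $e>0$. Since $R_\Pi+m\de=R_\Pi$, the number $N=m/e$ is an integer, and it is even in type $A_2^{(2)}$.

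The vectors $\psi(X_j^+)$, $0\leq j<N$, are independent, and $\psi(X_N^+)=\omega_\Pi\psi(X_0^+)$ for some $\omega_\Pi\neq0$. Every ideal of $\fl$ has the form $f\fl$, with $f$ a Laurent polynomial in $z$, or in $z^2$ in type $A_2^{(2)}$ \cite[Lemma 8.6]{Ka90}. So $\ker\psi=(z^N-\omega_\Pi)\fl$.

We may assume that all $\omega_\Pi$ lie in $k^\times$. To see this, let $\Pi'\ni\de$ be a plane not orthogonal to $\Pi$, with data $N',\psi'$. Then $\psi(H_0)$ acts on $\psi'(X_0^+)$ by a nonzero integer $a$. Applying $\pi$ shows that
$$[\varphi_\Pi(H_{jN}),\varphi_{\Pi'}(X_0^+)]=a(\omega_\Pi/\omega_{\Pi'})^j\varphi_{\Pi'}(X_{jN'}^+)\qquad(0\ne j\in\Z).$$
By (I2) all these coefficients lie in $k$, so $\omega_\Pi/\omega_{\Pi'}\in k^\times$. Since $\bar R$ is irreducible, this holds for all pairs of planes through $\de$. Composing $\pi$ with the automorphism of $L$ given by a character of $Q$ multiplies all $\omega_\Pi$ by one arbitrary nonzero constant. This proves the assertion.

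Let $\xi$ run over the roots of $z^N=\omega_\Pi$; these are units of $\bar k$. There are unique elements $h_\xi\in\fa$ and $y_\xi^\pm\in\fs$ with
\begin{equation}\label{fourier}
\psi(H_n)=\sum_\xi\xi^nh_\xi,\qquad\psi(X_n^\pm)=\sum_\xi\xi^ny_\xi^\pm\qquad(n\in\Z),
\end{equation}
and $\sg h_\xi=h_{\zeta^{-e}\xi}$. In type $A_1^{(1)}$, evaluation at the points $\xi$ identifies $\psi(\fl)$ with a sum of copies of $\fsl_2$, with coroots $h_\xi$. In type $A_2^{(2)}$ it gives one copy of $\fsl_3$ for each pair $\pm\xi$, with simple coroots $h_\xi,h_{-\xi}$. In both types the $y_\xi^\pm$ are the corresponding root vectors.

The span of the $y_\xi^+$ is $\sum_n\pi(L_{a_1+n\de})$, which is $\fa$-stable, and the $h_\xi$ separate the lines $\CC y_\xi^+$. The same holds for the $y_\xi^-$. Since $\fa$ is abelian, $y_\xi^\pm$ has a weight $\pm\ga_\xi\in\Phi$, and the coroot of $\ga_\xi$ is $h_\xi$. As $\Pi$ varies, the roots $\pm\ga_\xi$, together with the roots $\pm(\ga_\xi+\ga_{-\xi})$ in type $A_2^{(2)}$, are exactly the roots which do not vanish on $\pi(L_0)$.

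\emph{Step 3: a coflasque resolution.} Let $g\in\cM$. Choose finitely many planes through $\de$, including those used in an expression for $g$, and enough to produce all the roots just listed. Let $\sM$ be the permutation lattice with basis $[\Pi,\xi]$ and action $\sg[\Pi,\xi]=[\Pi,\zeta^{-e}\xi]$. Let $\sY$ be the kernel of the equivariant map $\sM\to\sX$, $[\Pi,\xi]\mapsto h_\xi$.

We claim that $\sM^D\to\sX^D$ is onto for every subgroup $D$ of $C$. (This is akin to the theorem of Borel and Tits on split subgroups of simply connected groups \cite[\S4]{BT72}.) If $d=|D|$, then $\fa^D=\fa(d\de)$. For $\ga=\ga_\xi$, let $\theta$ be the sum of the $h_{\xi'}$ over the $D$-orbit of $\xi$. For $\ga=\ga_\xi+\ga_{-\xi}$, sum over the union of the orbits of $\xi$ and $-\xi$. In each case $\theta$ comes from $\sM^D$, is proportional to the $D$-average of the coroot of $\ga$, and satisfies $\ga(\theta)\in\{1,2\}$. So the coroot of $\ga|_{\fa^D}$ is $\theta$ or $2\theta$. By Step 1, the image of $\sM^D$ contains $\sX(d\de)$.

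Let $x\in\sX^D$ have minimal length in its coset modulo $\sX(d\de)$. For $\ga'\in\Phi(d\de)$ with coroot $h'$ we have
$$|x-h'|^2=|x|^2-(\ga'(x)-1)|h'|^2 .$$
So $\ga'(x)\leq1$, and hence $\ga(x)\leq1$ for all $\ga\in\Phi$. Write $x$ as a sum of as few coroots of $\Phi$ as possible. No two summands have negative inner product, since their sum would be a coroot or $0$. If $x\neq0$, the root of any summand therefore takes a value $\geq2$ on $x$. So $x=0$, and the claim follows.

Since $H^1(D,\sM)=0$, we get $H^1(D,\sY)=0$ for all $D$. Thus $\sY$ is a direct summand of a permutation lattice.

\emph{Step 4: lowest terms.} Let $\sW_n$ be the multiplicative group $1+w^nB[[w]]$, with $\sg w=\zeta^{-1}w$, and put $\sW=\sW_1$. Tensor products are over $\Z$. Truncation of power series shows that $\sW^D\to(\sW/\sW_n)^D$ is onto for every $D$. So the map
\begin{equation}\label{lift}
(\sY\otimes\sW)^C\longrightarrow(\sY\otimes\sW/\sW_n)^C
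\end{equation}
is onto when $\sY$ is replaced by a permutation lattice. By Step 3 it is onto for $\sY$ itself.

Identify $y\in L_{n\de}$ with $\pi(y)w^n$; in particular $L_\rho$ is abelian. Define $\lambda$ on $\sM\otimes\sW$ by $\lambda([\Pi,\xi]\otimes F)=h_\xi\log F$. By \eqref{fourier}, for $j>0$ and $f\in B$,
$$\log G_{\Pi,j}(f)=\lambda\Big(\sum_\xi[\Pi,\xi]\otimes(1+f\xi^jw^{ej})\Big),$$
and the argument of $\lambda$ is $C$-invariant. Hence $\log g=\lambda(\mu)$ with $\mu\in(\sM\otimes\sW)^C$.

Suppose the lowest term of $\log g$ has degree $n\de$. A basis of $\sX$ is independent over $\CC$, so $\mu$ maps into $\sX\otimes\sW_n$. The sequence $0\to\sY\to\sM\to\sX\to0$ splits over $\Z$. Therefore the class of $\mu$ modulo $\sM\otimes\sW_n$ lies in $(\sY\otimes\sW/\sW_n)^C$. Using \eqref{lift}, we may arrange that $\mu\in(\sM\otimes\sW_n)^C$ without changing $\lambda(\mu)$.

Write the class of $\mu$ in $\sM\otimes\sW_n/\sW_{n+1}$ as $\sum[\Pi,\xi]\otimes(1+f_{\Pi,\xi}w^n)$. Invariance says that $f_{\Pi,\zeta^{-e}\xi}=\zeta^{-n}f_{\Pi,\xi}$. If $e\nmid n$, iterating this $N$ times gives $f_{\Pi,\xi}=0$. If $e\mid n$, then $f_{\Pi,\xi}=f_\Pi\xi^{n/e}$, where $f_\Pi\in B$ because $\xi$ is a unit. By \eqref{fourier}, the lowest term of $\log g$ is the sum of the $f_\Pi\varphi_\Pi(H_{n/e})$ over the planes with $e\mid n$. It lies in $BL^k$.
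\end{proof}

\begin{pro}\label{nonfgc}
If $k=\Z$ and $L$ is not fgc, then \eqref{star} holds.
\end{pro}

\begin{proof}
We have $L=\fsl_{\ell+1}(A)$. Opposite vectors of the system have the form $E_{ij}p$, $E_{ji}p^{-1}$ with $p\in A$ homogeneous. Suppose that $\ell\geq2$. Products of the $n_\al$ include the conjugations by $\diag(p,p^{-1},1,\dots)$ and $\diag(p',1,p'^{-1},\dots)$, for some $p\in\CC^\times t_i$ and $p'\in\CC^\times t_j$. Their commutator multiplies $E_{12}$ by $q_{ij}$. By (I1), all $q_{ij}$ are $\pm1$, a contradiction. So $\ell=1$.

Let $x$ be a nonzero multiple of $t^\de$, and let $\Pi\ni\de$. We may exchange $z$ with $z^{-1}$, and $X^+$ with $X^-$, as this only permutes or inverts Garland series. We may therefore assume that
$$\varphi_\Pi(X_n^+)=E_{12}(\xi x)^np,\qquad\varphi_\Pi(X_n^-)=E_{21}p^{-1}(\xi x)^n,$$
with $p\in A$ homogeneous and $\xi\in\CC^\times$. Write $p^{-1}xp=\kappa x$ and $\xi'=\kappa\xi$. Then
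$$G_{\Pi,n}(u)=\diag\big(1+u(\xi x)^n,(1+u(\xi'x)^n)^{-1}\big).$$
As $\Pi$ varies, $\kappa$ runs over a finitely generated subgroup $S$ of $\CC^\times$. Fix a plane with $p\in\CC^\times x^j$ for some $j$, and scale $x$ so that $\xi=1$ for this plane. Applying (I2) to its root vectors gives $\xi^n+\xi'^n\in\Z$, for every $\Pi$ and all $n\in\Z$. Hence $2(\xi\xi')^n\in\Z$ for all $n$, so $\xi\xi'=\pm1$. Thus $\xi,\xi'$ are the roots of a polynomial $T^2-aT\pm1$ over $\Z$, and $\kappa+\kappa^{-1}\in\Z$.

We claim that $S$ is cyclic. This is clear if $S$ is finite, so let $\kappa_1\in S$ have infinite order. Then $\mathbb Q(\kappa_1)$ is a real quadratic field, and $\kappa_1=\xi_1^*/\xi_1$, where $\xi_1$ is a unit and $*$ is Galois conjugation. For $\kappa\in S$, both $\kappa+\kappa^{-1}$ and $\kappa\kappa_1+(\kappa\kappa_1)^{-1}$ are integers, so $\kappa\in\mathbb Q(\kappa_1)$. Thus $S$ lies in a unit group of the form $\pm\varepsilon^\Z$. If $-1\in S$, then also $-\kappa_1=\xi_2^*/\xi_2$ for a unit $\xi_2$. The unit $\eta=\xi_2/\xi_1$ would be real and irrational with $\eta^2=-\eta\eta^*=\pm1$, which is impossible. So $S=\langle\kappa_0\rangle$ is cyclic.

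It follows that every $g\in\cM$ has the form $\diag(f_1,f_2)$ with $f_1f_2=f(x)/f(\kappa_0x)$, where $f_1,f_2,f\in1+xB[[x]]$. Suppose that $f_i\equiv1+b_ix^n$ modulo $x^{n+1}$. Then the truncation of $f$ below degree $n$ is invariant under $x\mapsto\kappa_0x$. Dividing by it, we may assume that $f\equiv1$ modulo $x^n$. Hence $b_1+b_2\in(1-\kappa_0^n)B$. Since the $\xi$ are units, $BL^\Z$ contains $\diag(1,-1)x^n$ and $\diag(1,-\kappa_0^n)x^n$. So it contains $\diag(b_1,b_2)x^n$.
\end{proof}

Lemma \ref{reduce} and Propositions \ref{fgc} and \ref{nonfgc} prove Theorem \ref{equal}. This completes the proof of the Main Theorem.

\section{Applications and examples}\label{s7}

\subsection{The whole algebra and arbitrary fields}
The hypothesis $\fg=K+\fh$ below holds for finite dimensional simple and affine algebras, and for the EALAs constructed in \cite[Chapter III]{AABGP97}.

\begin{cor}\label{whole}
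Let $k=\Z$, and assume that $\fg=K+\fh$ and \textup{(R2)} holds. Choose $d_1,\dots,d_\nu\in\fh$ which are integral on $Q$ and dual to a basis of $\Lam$. Then the $x_\al^{(n)}$ and the $\binom{d_j}{n}$ generate a $\Z$-form of $U(\fg)$ which meets $\fg$ in $K^\Z\oplus\sum_j\Z d_j$. For any total order, a basis is given by the ordered monomials in the coefficients of the following curves:
\begin{itemize}
\item $e_\al(u)$, for $\al\in R^\times$;
\item $(1+u)^h$, for $h$ in a basis of $K_0^\Z\oplus\sum_j\Z d_j$;
\item $\prod_jG_j(u)^{a_j}$, for $\sum_ja_jG_j^{[1]}$ in a basis of $K_\de^\Z$, where $0\neq\de\in\Lam$, $a_j\in\Z$, and the $G_j$ are Garland series of degree $\de$.
\end{itemize}
\end{cor}

\begin{proof}
We have $Z(K)=K^\perp\subseteq\fh$. So (R1) follows from (R2) and Proposition \ref{lattice}, and $P=K^\Z$ by Theorems \ref{pbw}(iv) and \ref{equal}.

By (R2), a basis of $Q$ is independent over $\CC$, so the $d_j$ exist. The subspace $K_0\oplus\sum_j\CC d_j$ of $\fh$ is nondegenerate. Its orthogonal complement in $\fh$ lies in $K^\perp\cap\fh\subseteq K_0$, and is therefore zero. Thus $\fg=K\oplus\sum_j\CC d_j$. For $y\in U^\Z$ of degree $\ga$ we have $\binom{d_j}ny=y\binom{d_j+\ga(d_j)}n$. So the ring in question is $\bigoplus U^\Z\prod_j\binom{d_j}{n_j}$. The result follows from Theorem \ref{pbw}(iii) and the argument with symbols in its proof.
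\end{proof}

\begin{cor}\label{fields}
Assume \textup{(R1)} and \textup{(R2)}, and let $\mathbb F$ be a field which is a $k$-algebra. Then $\mathbb F\otimes_kU^k$ is a Hopf algebra whose Lie algebra of primitive elements is $\mathbb F\otimes_kP$. In particular, if $k=\Z$ and $Z(K)\subseteq\fh$, then $\mathbb F\otimes K^\Z$ is a restricted Lie algebra for every field $\mathbb F$ of positive characteristic.
\end{cor}

\begin{proof}
The basis $c^{[\mathbf n]}=\prod c_i^{[n_i]}$ satisfies $\Delta c^{[\mathbf n]}=\sum_{\mathbf n'+\mathbf n''=\mathbf n}c^{[\mathbf n']}\otimes c^{[\mathbf n'']}$. So over any field the primitive elements are spanned by the $b_i$. In characteristic $p$, the $p$th power of a primitive element is primitive. Under the last hypotheses, $P=K^\Z$.
\end{proof}

Thus, when $Z(K)\subseteq\fh$, the algebra $\mathbb F\otimes U^\Z$ is a hyperalgebra for the modular Lie algebra introduced in \cite[\S8]{AFI22}.

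\subsection{Sharpness}

\begin{exa}\label{toroidal}
Let $A=\CC[t_1^{\pm1},t_2^{\pm1},t_3^{\pm1}]$, with $\sg_i=\deg t_i$ and $\partial_i=t_i\partial/\partial t_i$. Fix $n\geq1$ and $0\neq\partial\in\CC\partial_2+\CC\partial_3$. Let $\mathcal D$ be spanned by the $\partial_i$ and $t_1^{\pm n}\partial$. By Neher's construction \cite{Ne04b}, $\fg=\fsl_3(A)\oplus\mathcal D^*\oplus\mathcal D$ is a tame EALA of type $A_2$, with core $\fsl_3(A)\oplus\mathcal D^*$. For $y,y'\in\fsl_3(A)$, the $\mathcal D^*$-component of $[y,y']$ sends $d$ to the constant term of $\operatorname{tr}(d(y)y')$.

The maps $E_{ij}t^\lambda\mapsto-E_{ji}t^{-\lambda}$ and $t^\mu\partial_i\mapsto-t^{-\mu}\partial_i$ induce a Chevalley automorphism, with Chevalley system $\{E_{ij}t^\lambda\mid i\neq j\}$. Let $\mathfrak z\in\mathcal D^*$ be the basis vector dual to $t_1^{-n}\partial$, and write $\partial t^\lambda=\partial(\lambda)t^\lambda$. For $j>0$,
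\begin{equation}\label{bracket}
[E_{12}t^{\lambda+j\sg_1},E_{21}t^{-\lambda}]=(E_{11}-E_{22})t_1^j+\de_{jn}\partial(\lambda)\mathfrak z .
\end{equation}

(i) Let $\partial=\partial_2+\sqrt2\,\partial_3$. Then $K^\Z$ contains $\mathfrak z$ and $\sqrt2\,\mathfrak z$. So (R1) fails, and $K^\Z$ is not a $\Z$-form of $K$.

(ii) Let $\partial=\partial_2$. Then (R1) holds, and $K^\Z\cap\CC\mathfrak z=\Z\mathfrak z$. Consider the Garland series of degree $\sg_1$ given by $\lambda=\sg_2$ and $\lambda=0$ in \eqref{bracket}. Their quotient is $\exp(\pm\mathfrak zu^n/n)$, so $\mathfrak z/n\in P$. Thus the factor $n$ in Theorem \ref{pbw}(iv) is optimal, and $P\neq K^\Z$ for $n>1$.

(iii) Let $\partial=\partial_2$ and $n=1$. We show that the ring $U(\fg)$ has no graded $\Z$-form $U'$ with a basis as in Theorem \ref{pbw}(iii) and with $U'\cap\fg_\al=\Z x_\al$ for $\al\in R^\times$. Such a form would be a Hopf subring. Choose $d\in U'\cap\fg_{\sg_1}$ outside $K$. Then
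$$[d,E_{12}t^\lambda]=(a+b\lambda_2)E_{12}t^{\lambda+\sg_1},\qquad a,b\in\Z,\ b\neq0.$$
Let $p$ be a prime. As in Corollary \ref{fields}, $d^p$ is congruent modulo $pU'$ to an element of $U'\cap\fg_{p\sg_1}$. That element is a diagonal matrix, so it acts on $E_{12}t^\lambda$ with a coefficient independent of $\lambda$. Hence $(a+b\lambda_2)^p$ is independent of $\lambda_2$ modulo $p$. So every prime divides $b$, a contradiction.
\end{exa}

\begin{exa}
Let $A$ be the quantum torus with $t_1t_2=-t_2t_1$, $t_1t_3=-3t_3t_1$ and $t_2t_3=t_3t_2$. Let $\fg$ be obtained from $\fsl_3(A)$ by adding three central elements and the three degree derivations, so that $Z(K)\subseteq\fh$. The vectors $E_{ij}t^\lambda$ and $E_{ji}(t^\lambda)^{-1}$, $i<j$, form an integral system over $k=\Z[1/3]$ satisfying (R1) and (R2).

Put $x=t_1$. The Garland series show that $\diag(1+ux,(1+\kappa ux)^{-1},1)$ has coefficients in $U^k$ for all $\kappa\in\pm3^\Z$. Hence so does $\diag(1,f,1)$, where
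$$f=\frac{1+ux}{1-3ux}\cdot\frac{1-2ux}{1+2ux}=1+4x^2u^2+\cdots.$$
So $4x^2E_{22}\in P$. On the other hand, the trace of an element of $K^k$ of the same degree is a $k$-combination of the $(1-\kappa^2)x^2$, and lies in $8kx^2$. Thus Theorem \ref{equal} can fail when $k\neq\Z$ and $L$ is not fgc.
\end{exa}

\end{document}
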